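\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathsf M}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\ii}{\mathbf i}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}

\title[Edge statistics at varying temperatures]{Edge statistics of Jack--Plancherel random Young diagrams at varying temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

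\begin{abstract}
We find the joint fluctuations of the longest rows, and those of the longest columns, of a Jack--Plancherel random Young diagram with $d$ boxes when the Jack parameter $\al$ tends to infinity at an arbitrary rate $\al=O(d)$. Transposition gives the same results for $\al\to0$.

The longest rows form a Poisson process with an explicit intensity, and they undergo a transition at $\al\asymp d/\log^2d$. The first row is Gumbel distributed below this scale, has a lattice Gumbel law at this scale, and is concentrated on two values above it. The longest columns are Gaussian around the zeroes of a Bessel function, with an explicit covariance. Both results come from an edge local law that is uniform in the temperature.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The edges of Jack--Plancherel diagrams}

Kerov's \emph{Jack--Plancherel measure} \cite{Ker00} on Young diagrams with $d$ boxes is
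\[
\PP^{(\al)}_d(\la)=\frac{d!\,\al^d}{\prod_{\square\in\la}(\al a+l+1)(\al a+l+\al)},\qquad \al>0,
\]
where $a$ and $l$ are the arm and the leg of $\square$. It is a discrete counterpart of the Gaussian $\beta$-ensemble with $\beta=2/\al$. Transposing the diagram replaces $\al$ by $1/\al$.

For $\al=1$ the longest rows have Tracy--Widom fluctuations \cite{BDJ99,BOO00,Oko00}. For other fixed $\al$, the corresponding $\beta$-Tracy--Widom limit was conjectured in \cite{DF16}; see Guionnet and Huang \cite{GH19} and the recent work of Xu \cite{Xu26} for results in this regime.

Dołęga and Śniady \cite{DS19} began the study of global asymptotics when $\al$ varies with $d$. Cuenca, Dołęga and Moll \cite{CDM23} found the limit shape for $\al\asymp d$. It is a one-sided infinite staircase, and they proved that the longest columns, divided by $d$, converge to constants given by zeroes of a Bessel function. A related crystallization appears in \cite{CD25}. These laws of large numbers leave three questions. How do the long columns fluctuate? Where does the infinite staircase end for finite $d$? What happens in the range $1\ll\al\ll d$? We answer all three.

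Throughout the paper,
\begin{equation}\label{eq:regime}
\al\to\infty,\qquad n:=d/\al\ge n_0>0,\qquad \ka:=2\sqrt n .
\end{equation}
No other relation between $\al$ and $d$ is assumed.

\subsection{Main result for the longest rows}

For $y=\ka\cosh a$ with $a\ge0$, put
\[
\Omega(y):=2\ka\,(a\cosh a-\sinh a),\qquad\text{so that}\quad \Omega'(y)=2a .
\]

\begin{theorem}\label{thm:rows}
Assume \eqref{eq:regime}. Let $\mathfrak p_1>\mathfrak p_2>\cdots$ be the points of a Poisson process on $[\ka,\infty)$ that has on average $\frac{\al}{2\pi}e^{-\Omega(y)}$ points in $[y,\infty)$. Then for every $r\ge1$,
\[
\sup_{k_1,\dots,k_r\in\mathbb Z}\Big|\PP^{(\al)}_d(\la_1<k_1,\dots,\la_r<k_r)-\PP(\mathfrak p_1<k_1,\dots,\mathfrak p_r<k_r)\Big|\longrightarrow0 .
\]
\end{theorem}

The proof identifies $\frac1{2\pi}e^{-\Omega(k)}$ asymptotically with the height of the $k$-th step of the Bessel staircase. In this sense the staircase remains accurate down to the scale of one row.

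\begin{corollary}\label{cor:phases}
Define $y_d=\ka\cosh a_d$ by $\Omega(y_d)=\log(\al/2\pi)$.
\begin{enumerate}
\item If $\al\ll d/\log^2d$, the points $2a_d(\la_i-y_d)$ converge to the Poisson process of intensity $e^{-x}dx$. Here $y_d-\ka\sim n^{1/6}(\frac34\log\al)^{2/3}$ and $a_d\sim n^{-1/6}(\frac34\log\al)^{1/3}$.
\item If $\al\log^2d/d\to c\in(0,\infty)$, then $\PP^{(\al)}_d(\la_1<k)=\exp(-e^{-2a(k-y_d)})+o(1)$ uniformly in $k\in\mathbb Z$, where $a\cosh a-\sinh a=\sqrt c/4$.
\item If $\al\gg d/\log^2d$, then with probability tending to one each of $\la_1,\dots,\la_r$ equals $k^\circ-1$ or $k^\circ$, where $k^\circ$ is the integer nearest to $y_d$. For $\al\asymp d$ we have $y_d\sim\log d/(2\log\log d)$.
\end{enumerate}
\end{corollary}

\subsection{Main result for the longest columns}

Let $\mathcal J$ be the Jacobi matrix on $\ell^2(\mathbb Z_{\ge0})$ with diagonal $0,1,2,\dots$ and off-diagonal entries $\sqrt n$. Its eigenvalues $\xi_1<\xi_2<\cdots$ are the zeroes of $z\mapsto J_{-z-1}(\ka)$. Its unit eigenvectors are $\psi_j(k)\propto(-1)^kJ_{k-\xi_j}(\ka)$, normalized by $\psi_j(0)>0$. Put
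\[
\Sigma_{ij}(n):=n^{2/3}\,\psi_i(0)\psi_j(0)\sum_{k\ge1}\frac{\psi_i(k)\psi_j(k)}{k+1},\qquad
\Sigma_{ij}(\infty):=\int_0^\infty\frac{\Ai(\mathfrak a_i+x)\Ai(\mathfrak a_j+x)}{\Ai'(\mathfrak a_i)\Ai'(\mathfrak a_j)}\,\frac{dx}x,
\]
where $\mathfrak a_1>\mathfrak a_2>\cdots$ are the zeroes of the Airy function.

\begin{theorem}\label{thm:cols}
Assume \eqref{eq:regime} and $n\to n_\infty\in(0,\infty]$. Under $\PP^{(\al)}_d$, the variables
\[
\frac{\la'_j-\al\,(j-1-\xi_j)}{\sqrt\al\;n^{1/6}},\qquad j=1,2,\dots,
\]
converge jointly to a centered Gaussian sequence with covariance $\Sigma(n_\infty)$.
\end{theorem}

For $n_\infty<\infty$, the centering recovers the theorem of \cite{CDM23}. After transposition, the two theorems give the following picture for the first row. Only the second line is due to earlier work.

\begin{center}
\begin{tabular}{l|l}
range of $\al$ & law of $\la_1$\\ \hline
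$c/d\le\al\ll1$ & Gaussian\\
$\al$ fixed & Tracy--Widom type, see above\\
$1\ll\al\ll d/\log^2d$ & Gumbel\\
$\al\asymp d/\log^2d$ & lattice Gumbel\\
$d/\log^2d\ll\al\le Cd$ & at most two values
\end{tabular}
\end{center}

We treat only the Jack--Plancherel measure. The same questions for the general Jack--Thoma measures of \cite{CDM23} are not settled here.

\subsection{Connections to continuous $\beta$-ensembles, and the method}

For continuous ensembles, Poisson edge statistics as $\beta\to0$ were found by Allez and Dumaz \cite{AD14}, and in various scalings by Pakzad \cite{Pak19} and Lambert \cite{Lam21}. Gaussian limits as $\beta\to\infty$ go back to Dumitriu and Edelman \cite{DE05}. The covariance $\Sigma(\infty)$ appears in \cite{AHV21,GK24}. Parts (2) and (3) of Corollary~\ref{cor:phases} are lattice effects. Borodin and Forrester \cite{BF03} related the distribution function of the first row to hard edge gap probabilities; we do not use this relation.

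Our starting point is detailed balance for Kerov's growth process, which Fulman \cite{Ful04} used in Stein's method for Jack measures. It yields a discrete loop equation of the kind used in \cite{BGG17}. We test this equation against powers of its own error term, as Bourgade, Mody and Pain \cite{BMP22} did in the continuous setting. The Cauchy transform of the diagram then satisfies the recurrence of a ratio of Bessel functions, up to a small error. The Schwarz lemma turns this into a local law.

For the rows we use the weight of inserting one row, as in Poisson approximation for Gibbs processes \cite{NZ79,BB92}. This weight need not concentrate when $\al$ grows slowly. We therefore use only ratios of such weights, and we normalize them in a reference window that contains many rows.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the loop equation and the Bessel staircase. The local law is proved in Section~\ref{sec:local}. Sections~\ref{sec:rows} and~\ref{sec:cols} treat the rows and the columns.

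\section{Transition measures and the Bessel staircase}\label{sec:prelim}

Put $\theta:=1/\al$, $b:=1-\theta$ and $L:=C_0n^{1/6}$. The constant $C_0=C_0(n_0)$ is large and is fixed in Section~\ref{sec:local}. Constants $C,c$ never depend on $\al$ or $n$. We write $\ii=\sqrt{-1}$ and $\eta=\im z$.

Until the final steps of Sections~\ref{sec:rows} and~\ref{sec:cols}, $\la$ has the Poissonized law $\M$. This is the mixture of the measures $\PP^{(\al)}_{d'}$ in which $d'$ is Poisson with mean $\al n$.

\subsection{The loop equation}

Let $m_k=\la'_k-\la'_{k+1}$ be the number of rows of length $k$, and put $x_j:=j-1-\theta\la'_j$. The \emph{$k$-th gap} is the interval $[x_k+1,x_{k+1}]$, of length $\theta m_k$. Define
\[
h_0(z):=z-x_1,\qquad h_k(z):=\frac{z-x_{k+1}}{z-x_k-1},\qquad H:=\prod_{k\ge0}h_k,\qquad G:=\frac1H .
\]
Let $\CC:=\bigcup_j(x_j,x_j+1)$ and $\K:=\R\setminus\CC$. For $\eta>0$,
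\begin{equation}\label{eq:krein}
\arg H(z)=\int_\K\frac{\eta\,dt}{|z-t|^2},\qquad (\log H)'(z)=\int_\K\frac{dt}{(z-t)^2}=-\int_\CC\frac{dt}{(z-t)^2}.
\end{equation}

Write $G=\sum_j\mu_j/(z-x_j)$ and $z-H=\sum_j\tilde\mu_j/(z-x_j-1)$. Then $\mu=\sum\mu_j\delta_{x_j}$ is a probability measure, $\tilde\mu_j\ge0$, and $\sum\tilde\mu_j=\theta|\la|$. Let $\la^j$ be $\la$ with a box added to column $j$.

Kerov \cite{Ker00} proved that the transition $\la\to\la^j$ with probability $\mu_j$ maps $\PP^{(\al)}_d$ to $\PP^{(\al)}_{d+1}$. He also showed that the reversed transitions have probabilities $\tilde\mu_j/(\theta|\la|)$. In particular $\PP^{(\al)}_d$ is stochastically increasing in $d$, and
\begin{equation}\label{eq:balance}
n\,\mu_j(\la)\,\M(\la)=\tilde\mu_j(\la^j)\,\M(\la^j).
\end{equation}

\begin{lemma}\label{lem:loop}
Let $P(z):=z-H(z)-nG(z-b)$. For non-real $z$ and any $F$ bounded by a polynomial in $|\la|$,
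\[
\E[P(z)F]=n\,\E\sum_j\frac{\mu_j}{z-b-x_j}\,\big(F(\la^j)-F(\la)\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:balance} to $\E[(z-H)F]$, noting that $x_j(\la^j)+1=x_j(\la)+b$.
\end{proof}

\subsection{The staircase}

Let $g_k(z):=\langle e_k,(z-\mathcal J)^{-1}e_0\rangle$, $G_*:=g_0$, $H_*:=1/G_*$ and $\mu^*_j:=\psi_j(0)^2$. The Schur complement formula gives
\begin{equation}\label{eq:riccati}
H_*(z)=z-nG_*(z-1),\qquad g_k(z)=n^{k/2}\prod_{i=0}^kG_*(z-i).
\end{equation}
As in \cite{CDM23}, this is solved by Bessel functions. Namely $G_*(z)=-q(z-1)/q(z)$, where $q(z):=n^{(z+1)/2}J_{-z-1}(\ka)$ satisfies
\begin{equation}\label{eq:bessel}
q(z)+zq(z-1)+nq(z-2)=0 .
\end{equation}

The function $H_*$ preserves the upper half-plane, so its zeroes $\xi_j$ and its poles $\xi_j+1$ interlace. It therefore has the product form of $H$, with $x_j$ replaced by $\xi_j$. A star marks the objects attached to $H_*$. Put
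\[
\delta_k:=k-1-\xi_k,\qquad \gamma_k:=\delta_k-\delta_{k+1}>0 .
\]
These are the analogues of $\theta\la'_k$ and $\theta m_k$. Comparing constant terms at $\ii\infty$ in \eqref{eq:riccati} shows that $\delta_k\to0$.

\begin{lemma}\label{lem:bessel}
The following hold uniformly in $n\ge n_0$.
\begin{enumerate}
\item We have $L\Omega'\le C\Omega^{1/3}$ and $\Omega''\le C\Omega'^2/\Omega$, and $\Omega(\ka+sL)\ge cs$ for $s\ge1$. As $\Omega(k)\to\infty$, we have $L\Omega'(k)\to\infty$ and $\delta_k\sim\frac1{2\pi}e^{-\Omega(k)}$.
\item For fixed $j$,
\[
0\le\xi_j+\ka\le CL,\qquad \xi_{j+1}-\xi_j\ge cL,\qquad \mu^*_j\asymp L^{-3},\qquad \sum_k\frac{\psi_j(k)^2}{(k+1)^2}\le CL^{-2}.
\]
Moreover $(\xi_j+\ka)/L\to\infty$ as $j\to\infty$, and $\Sigma(n)\to\Sigma(\infty)$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statements about $\Omega$ follow from its definition. Since $J_{-\nu}=J_\nu\cos\pi\nu-Y_\nu\sin\pi\nu$, the zeroes $\nu=k-\delta$ of $J_{-\nu}(\ka)$ solve $\tan\pi\delta=-J_\nu(\ka)/Y_\nu(\ka)$. By the uniform asymptotics \cite[\S10.20]{DLMF}, this ratio is $(\frac12+o(1))e^{-\Omega(\nu)}$ as $\Omega(\nu)\to\infty$.

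(2) For bounded $n$, use continuity in $n$. As $n\to\infty$, the Airy asymptotics \cite[\S10.19(iii)]{DLMF} give
\[
n^{-1/6}(\xi_j+\ka)\to-\mathfrak a_j,\qquad \mu_j^*\sim n^{-1/2},\qquad (-1)^kn^{1/12}\psi_j(k)\to\frac{\Ai(\mathfrak a_j+x)}{\Ai'(\mathfrak a_j)}\ \text{ for }k\sim xn^{1/6}.
\]
The Dirichlet energy of $(-1)^k\psi_j(k)$ is at most $(\xi_j+\ka)/\sqrt n\le CL^{-2}$. Hardy's inequality then bounds the sum, and this bound justifies the passage to the limit in $\Sigma$.
\end{proof}

\section{A local law that is uniform in the temperature}\label{sec:local}

We say that an event holds \emph{with high probability} if its complement has probability $O(\al^{-5})$.

\subsection{Step 1 -- The error in the recurrence}

For $\eta\ge L/2$, put
\[
Z:=|z|+\sqrt n,\qquad \varrho:=\min_\pm|z\mp\ka|,\qquad \Lambda:=|z^2-4n|^{1/2}\asymp\sqrt{Z\varrho}.
\]
Since $\eta\le\varrho$ and $Z\le\varrho+3\sqrt n$, we have $Z/(\eta\Lambda)\le C(L^{-1}+C_0^{-3/2})$ with an absolute constant $C$. We fix $C_0$ so large that this quantity is as small as needed below.

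For $a\in[0,1]$ let $P_a:=z-H(z)-nG(z-a)$, so that $P=P_b$. Put $V:=P_1$, $D:=H-nG$ and $I:=n|\im G|\le\im D$. Then
\begin{equation}\label{eq:quad}
D^2=(z-P_0)^2-4n,\qquad |P_a-P_{a'}|\le2|a-a'|\,I/\eta .
\end{equation}
Hence $|D|^2\le\Lambda^2+2Z|P_0|+|P_0|^2$ and $|P_0|\le|P_a|+2|D|/\eta$. The choice of $C_0$ gives
\begin{equation}\label{eq:D}
|D|\le C(\Lambda+\eta|P_a|).
\end{equation}

Outside the spectrum we have more:
\begin{equation}\label{eq:ImD}
|z-P_0|\sin\arg H\le\im D\le C\frac Z\Lambda\,(L+|P_a|)\qquad\text{if }\eta=L,\ |\re z|\ge\ka+L .
\end{equation}
The first inequality follows from $\im D=(|H|+n|G|)\sin\arg H$.

For the second, take first $a=0$. If $|P_0|\le(|\re z|-\ka)/2$, we use that $\sqrt{w^2-4n}$ is real at $w=\re(z-P_0)$. Its derivative is $O(Z/\Lambda)$ on the vertical segment from there to $z-P_0$. Otherwise $|P_0|\ge c\varrho$, and \eqref{eq:quad} gives $|D|\le CZ|P_0|/\Lambda$. General $a$ follows from $|P_0|\le|P_a|+2\im D/L$ and the choice of $C_0$.

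These estimates also apply to $H_*$, for which $V=0$. By \eqref{eq:riccati}, $\im H_*(z)=\eta+I_*(z-1)\ge I_*(z)/2$, which means $n|G_*|\le\sqrt{2n}$. So $|H_*-z|\le\sqrt{2n}$, and we obtain
\begin{gather}
|H_*|\asymp Z,\qquad \im H_*\le C\min\big(\Lambda,\ \eta+n^{1/4}\varrho^{1/2}\big),\label{eq:Hstar}\\
L\arg H_*(\ka+sL+\ii L)\le Cs^{-1/2}\qquad(s\ge1).\label{eq:argstar}
\end{gather}

\begin{lemma}\label{lem:moments}
Let $p$ be even, $\al$ large and $\eta\ge L/2$. Then
\[
\|D\|_p\le C\Lambda,\qquad \|P\|_p\le C\Big(\frac{\sqrt{\theta\Lambda\|I\|_p}}\eta+\frac{\theta\Lambda}{\eta^2}\Big),\qquad \|V\|_p\le C\,\frac{\sqrt\theta\,\Lambda}\eta .
\]
\end{lemma}

\begin{proof}
Let $u=z-x_j$. Passing from $\la$ to $\la^j$ changes $P$ by
\[
\Delta_jP=\frac{\theta H(z)}{u(u-b)}-\frac{\theta\,nG(z-b)}{(u-b-1)(u-b+\theta)} .
\]
Both $|H|$ and $n|G|$ are at most $\sqrt n+|D|$. With \eqref{eq:quad}, this gives $|\Delta_jP|\le C\theta E/|u|^2$, where $E:=|D|+\Lambda$.

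Apply Lemma~\ref{lem:loop} with $F=\bar P|P|^{p-2}$. Since $n\sum_j\mu_j|z-x_j|^{-3}\le I/\eta^2$, we get
\[
\E|P|^p\le C\,\E\Big[\frac{\theta IE}{\eta^2}\Big(|P|+\frac{\theta E}{\eta^2}\Big)^{p-2}\Big].
\]
H\"older's inequality gives
\[
\|P\|_p\le C\frac{\sqrt{\theta\|I\|_p\|E\|_p}}{\eta}+C\frac{\theta\|E\|_p}{\eta^2}\le C\frac{\sqrt\theta\,\|E\|_p}{\eta}.
\]
By \eqref{eq:D}, $\|E\|_p\le C\Lambda+C\sqrt\theta\|E\|_p$, so $\|E\|_p\le C\Lambda$. The bound on $V$ follows from \eqref{eq:quad}.
\end{proof}

\begin{lemma}\label{lem:confine}
With high probability, $\la_1\le\ka+\al^{12}L$ and $x_1\ge-\ka-\al^{12}L$.
\end{lemma}

\begin{proof}
With high probability $\la_1$ and $|x_1|$ are at most $2\al n\le C\al L^6$. This settles the case $L\le\al^2$.

Suppose $L>\al^2$, and let $z=t+\ii L$ with $|t|=\ka+sL$ and $s\ge1$. Combining \eqref{eq:ImD} with Lemma~\ref{lem:moments} and solving for $\|\im D\|_p$, we get
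\[
\|\im D\|_p\le C\Big(\frac{ZL}\Lambda+\frac{Z^2}{\Lambda L^2}+\frac Z{L^2}\Big)\le C\,\frac ZL\,\big(s^{-1/2}+L^{-1}\big).
\]
We also have $\|P_0\|_p\le CZ/L$.

If $t>0$ and $\la_1\in[t-L,t]$, then $\arg H(z)\in[c\theta/L,\pi/2]$ by \eqref{eq:krein}, because the last nontrivial gap ends at $\la_1$. If $t<0$ and $x_1\in[t,t+L]$, then $\pi-\arg H(z)\in[c/L,\pi/2]$. By \eqref{eq:ImD} and Markov's inequality, each event has probability at most $C\al^p(s^{-p/2}+L^{-p})$. Take $p=16$ and sum over the integers $s\in[\al^{12}-1,C\al L^5]$.
\end{proof}

\subsection{Step 2 -- Stability of the recurrence}

Put $z_\pm:=\pm\ka+\ii L$ and
\[
\mathcal D_\eps:=\{z:\ L\le\eta\le\al^{21}L,\ \varrho\le\al^\eps\eta\}.
\]
Constants that multiply $\eps$ in an exponent are absolute.

\begin{proposition}[Local law]\label{prop:local}
Fix a small $\eps>0$. The following hold with high probability.
\begin{enumerate}
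\item For all $z\in\mathcal D_\eps$, we have $|\log(H/H_*)(z)|\le\theta^{1/2-5\eps}/\eta$.
\item For $z\in\mathcal D_\eps$ with $\eta=L$, and $N=\lceil\al^{2\eps}L\rceil$,
\[
G(z)-G_*(z)=\sum_{k<N}V(z-k)\,g_k(z)^2+O(\theta^{1-C\eps}L^{-4}).
\]
\item For $\eta\ge L$ and $u=1+|z-z_\pm|/L$,
\[
|\arg(\pm H)|\le Cu^2/L,\qquad |\log(\pm H/\sqrt n)|\le Cu^3/L,
\]
\[
|\im G|\le Cu^2L^{-4},\qquad |G\mp n^{-1/2}|\le Cu^3L^{-4}.
\]
\end{enumerate}
The bounds in (3) hold deterministically for $H_*$.
\end{proposition}

\begin{proof}
Cover $\mathcal D_{3\eps}$ by $\al^{O(1)}$ discs of radius $\eta/4$. The mean value inequality and Lemma~\ref{lem:moments} with large $p$ show that, with high probability,
\begin{equation}\label{eq:Vbound}
|V|\le\theta^{1/2-\eps}\Lambda/\eta\qquad\text{on }\mathcal D_{3\eps}.
\end{equation}
The rest of the proof is deterministic. Let $\rho$ denote hyperbolic distance in the upper half-plane.

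\emph{The points $z_\pm$.} By \eqref{eq:quad}, \eqref{eq:D} and the choice of $C_0$, we have $|P_0(z_\pm)|\le L/2$. Now $H+n/H=z_\pm-P_0$. The relevant inverse branch of $w\mapsto w+n/w$ is a holomorphic self-map of the upper half-plane. Hence
\[
\rho(H(z_\pm),H_*(z_\pm))\le C,\qquad |\log(\pm H(z_\pm)/\sqrt n)|\le C/L .
\]
Part (3) follows from Harnack's inequality, \eqref{eq:krein}, and $|G'|\le|\im G|/\eta$. The Schwarz--Pick lemma also gives $\rho(H,H_*)\le C\log\al$ on $\mathcal D_{3\eps}$.

\emph{Perturbing the recurrence.} Fix $z\in\mathcal D_\eps$. Let $N=\lceil\al^{2\eps}\eta\rceil$ and $\mathfrak d:=\max_{0\le k\le N}|V(z-k)|/\eta$. By \eqref{eq:Vbound},
\[
\mathfrak d\le C\theta^{1/2-3\eps}\sqrt{Z/\eta^3}\le C\theta^{1/2-4\eps}.
\]
For $|w|<1/\mathfrak d$, define $H^w$ at the points $\zeta=z-k$, $0\le k\le N$, by
\[
H^w(z-N)=H_*(z-N),\qquad H^w(\zeta)=\zeta-wV(\zeta)-n/H^w(\zeta-1).
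\]
Each $H^w(\zeta)$ is holomorphic in $w$, lies in the upper half-plane, and equals $H_*(\zeta)$ at $w=0$. By Carath\'eodory's inequality, its $m$-th Taylor coefficient has modulus at most $2\mathfrak d^m\im H_*(\zeta)$. The first coefficient at $\zeta=z$ is $-H_*(z)^2\sum_{k<N}V(z-k)g_k(z)^2$.

\emph{Forgetting the initial value.} The functions $H$ and $H^1$ satisfy the same recurrence. One step multiplies $\sinh(\rho(H,H^1)/2)$ by at most
\[
\Big(1-\frac{\im(\zeta-V(\zeta))}{\im H^1(\zeta)}\Big)^{1/2}\le\exp\Big(-\frac{c\eta}{\im H_*(\zeta)}\Big).
\]
By \eqref{eq:Hstar} we have $\im H_*(\zeta)\le C\al^\eps\eta^2$. So after $N$ steps $\rho(H(z),H^1(z))\le e^{-c\al^\eps}$.

It follows that $|H/H_*-1|\le C(\mathfrak d+e^{-c\al^\eps})\Lambda/Z$, which gives (1). Keeping the first Taylor coefficient gives (2).
\end{proof}

By part (3), an interval of length $L$ at distance $sL$ from $\ka$ meets $\K$ in measure $O((1+s)^2)$. Near $-\ka$ the same bound holds for $\CC$ and for $L^3\mu$. We call these the \emph{mass bounds}.

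From now on $\eps$ is a small absolute constant. We let $\mathcal E$ be the event on which Lemma~\ref{lem:confine} holds and Proposition~\ref{prop:local} holds for both $\eps$ and $3\eps$.

\subsection{Step 3 -- Counting}

Let $\phi(x):=\pi^{-1/2}\int_{-\infty}^xe^{-v^2}dv$.

\begin{lemma}\label{lem:count}
Fix $\sigma\in(0,1]$. On $\mathcal E$, uniformly in $y$,
\begin{align*}
\Big(\int_\K-\int_{\K_*}\Big)\phi\Big(\frac{t-y}{\sigma L}\Big)dt&=O(\theta^{1/3})\qquad\text{if }|y-\ka|\le L\log^2\al,\\
\Big(\int_\CC-\int_{\CC_*}\Big)\phi\Big(\frac{y-t}{\sigma L}\Big)dt&=O(\theta^{1/3})\qquad\text{if }|y+\ka|\le L\log^2\al.
\end{align*}
\end{lemma}

\begin{proof}
Consider the first estimate. Replace the integrand by the entire function
\[
\Psi(t):=\phi\Big(\frac{t-y}{\sigma L}\Big)\exp\Big(-\frac{(t-y)^2}{\al^{40}L^2}\Big).
\]
By Lemma~\ref{lem:confine}, Lemma~\ref{lem:bessel}(1) and the mass bounds, this changes the integrals by $O(\al^{-10})$.

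The difference of the two integrals of $\Psi$ equals $\frac1\pi\im\int_\Gamma\Psi\log(H/H_*)\,dz$. Here $\Gamma$ runs horizontally from $-\infty+\ii L$ to $y+\ii L$, and then follows the ray of direction $2+\ii$. On $\Gamma$ the function $\Psi$ is bounded.

By Proposition~\ref{prop:local}(1), the part of $\Gamma$ in $\mathcal D_\eps$ contributes $O(\theta^{1/2-5\eps}\log\al)$. The rest is negligible, by part (3) and the Gaussian decay of $\Psi$. The second estimate is the mirror image of the first.
\end{proof}

\section{Poisson statistics of the longest rows}\label{sec:rows}

\subsection{Step 1 -- The reference window}

Let $k(u)$ be the least integer $k\ge\ka$ with $\Omega(k)\ge u\log\al$. For fixed $0<u<u'$, Lemma~\ref{lem:bessel}(1) gives
\begin{equation}\label{eq:levels}
\delta_{k(u)}=\al^{-u+o(1)},\qquad k(u)\le\ka+CL\log\al,\qquad k(u')-k(u)\ge cL(\log\al)^{2/3}.
\end{equation}
In this section we put
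\begin{gather*}
k_0:=k(\tfrac1{20}),\qquad k_1:=k(\tfrac1{15}),\qquad \mathcal I:=[k_1,k(\tfrac15)),\qquad \omega:=\al^{-1/21},\\
\phi_k:=\phi\Big(\frac{k-k(1/10)}L\Big),\qquad S_*:=\sum_{k\in\mathcal I}\gamma_k\phi_k .
\end{gather*}

\begin{lemma}\label{lem:ref}
We have $S_*=\al^{-1/10+o(1)}$. On $\mathcal E$, we have $\theta\la'_{k_0}\le\omega$ and
\[
\sum_{k\in\mathcal I}m_k\phi_k=(1+o(1))\,\al S_* .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:levels} and the mass bounds, $\int_{\K_*}\phi((t-k(u))/L)\,dt=\al^{-u+o(1)}$. For $u<1/3$, Lemma~\ref{lem:count} then shows that $\K\cap[k(u),\infty)$ has measure at most $\al^{-u+o(1)}$.

Let $j$ be the least index with $x_j\ge k(u)$. Then $\theta\la'_j\le\al^{-u+o(1)}$ and $x_j\le k(u)+1+o(1)$, so $j\le k(u)+2$. It follows that $\theta\la'_{k(u)}\le\al^{-u+o(1)}$ for each fixed $u<1/3$. In particular, for $k\ge k_0$ the $k$-th gap lies in $[k-\omega,k]$.

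Now apply Lemma~\ref{lem:count} with $y=k(1/10)$ and $\sigma=1$. The part of $\K$ to the left of the gaps indexed by $\mathcal I$ contributes less than any power of $\theta$. The part to the right contributes at most $\al^{-1/5+o(1)}$. On the $k$-th gap with $k\in\mathcal I$, the integrand is $\phi_k(1+O(\omega\log\al))$. The same three statements hold for $\K_*$.
\end{proof}

\subsection{Step 2 -- The weight of inserting a row}

Write $\la\cup k$ and $\la\setminus k$ for the diagrams obtained by adding or removing a row of length $k$. Put
\[
R_k(\la):=(m_k+1)\,\frac{\M(\la\cup k)}{\M(\la)} .
\]
By definition, for any function $F$,
\begin{equation}\label{eq:GNZ}
\E[m_k\,F(\la\setminus k)]=\E[R_kF].
\end{equation}

Adding a row of length $k$ moves $x_1,\dots,x_k$ by $-\theta$. Apply \eqref{eq:balance} to the transition $\la\cup k\to\la\cup(k+1)$. The two residues contain the factors $\theta(m_k+1)$ and $\theta(m_{k+1}+1)$, and these cancel against the definition of $R$. With $x=x_{k+1}$, what remains is
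\begin{equation}\label{eq:ratio}
\frac{R_{k+1}}{R_k}=n\Big[\prod_{g<k}h_g(x+\theta)\prod_{g>k}h_g(x)\prod_{g\le k}h_g(x+1)\prod_{g>k+1}h_g(x+b)\Big]^{-1}.
\end{equation}
Taking the residue of \eqref{eq:riccati} at $\xi_{k+1}+1$ shows that $\gamma_{k+1}/\gamma_k$ is given by the same formula for the staircase, with $\theta=0$.

Let $K^*:=\lfloor\ka+\al^{12}L\rfloor$. Let $\mathcal G$ be the set of diagrams that satisfy $\la_1\le K^*$, $\theta\la'_{k_0}\le\omega$, and
\[
|\log(H/H_*)(k+\ii L)|\le\theta^{1/3}/L\qquad\text{for }k_0\le k\le\ka+L\log^2\al .
\]
Removing a row changes $\log H$ by $O(\theta/L)$ on the line $\eta=L$. So if $\la\in\mathcal E$, then $\la\setminus k\in\mathcal G$ for every row length $k$ of $\la$.

Fix an integer $K$ with $\frac12\log\al\le\Omega(K)\le2\log\al$, and let $\mathcal T:=[K,K^*]$.

\begin{proposition}\label{prop:profile}
For each $\la\in\mathcal G$ there is $A>0$ such that, uniformly in $\la$ and $K$,
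\[
\sum_{k\in\mathcal I}\phi_k|R_k-A\gamma_k|=o(AS_*),\qquad \sum_{k\in\mathcal T}|R_k-A\gamma_k|=o(A\delta_K).
\]
\end{proposition}

\begin{proof}
\emph{Separating the dilute rows.} Let $B:=\prod_{g<k_0}h_g$. By \eqref{eq:krein}, $0<(\log B)'(t)\le1/(t-k_0)$ for $t>k_0$. Hence
\[
U(k):=\sum_{j=k_1}^{k-1}\log\frac n{B(j)B(j+1)}
\]
is concave in $k$.

For $g\ge k_0$, the function $\log h_g(z)$ is the integral of $1/(t-z)$ over a subinterval of $[g-\omega,g]$ of length $\theta m_g$. For $k\ge k_1$ we also have $|x_{k+1}-k|\le\omega$. So \eqref{eq:ratio} gives
\begin{multline*}
\log\frac{R_{k+1}}{R_k}=U(k+1)-U(k)+\sum_{g\ge k_0}\theta m_g\Big(\frac{\mathbf 1_{g\ne k}}{k-g}+\frac{\mathbf 1_{g\ne k+1}}{k+1-g}\Big)\\
+O\Big(\frac\omega{k-k_0}+\omega\sum_{g\ge k_0}\frac{\theta m_g}{1+(k-g)^2}\Big).
\end{multline*}
Since $k_1-k_0\ge L$, the errors for $k_1\le k\le K^*$ add up to $O(\omega\log\al)$. Therefore, for some constant $A'=A'(\la)$,
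\begin{equation}\label{eq:Rk}
R_k=A'e^{U(k)+2\Theta_k+o(1)},\qquad \Theta_k:=\sum_{g\ge k_0}\theta m_g\log\frac{1+|k-g|}L .
\end{equation}
The correction $\Theta$ satisfies
\begin{equation}\label{eq:Theta}
\Theta_k\le C\omega\log\al,\qquad \sum_k\max(-\Theta_k,0)\le C\omega L .
\end{equation}
In the same way $\gamma_k=A_*e^{U_*(k)+2\Theta^*_k+o(1)}$, and $\Theta^*$ satisfies \eqref{eq:Theta}.

\emph{Comparing $U$ with $U_*$.} Let $\K'$ be the part of $\K$ that contributes to $B$. For $j\ge k_1$,
\[
\big|\log|H(j+\ii L)|-\log B(j)\big|\le\int_{\K'}\frac{L^2\,dt}{(j-t)^3}+\frac\omega L .
\]
The sum of these integrals over all $j\ge k_1$ is at most $CL\arg H(k_1+\ii L)$. This is $o(1)$, by \eqref{eq:argstar} and the definition of $\mathcal G$. Each single integral is $o(1/L)$. The same estimates hold for $H_*$.

Consequently $U(k)-U_*(k)=o(1)$ for $k_1\le k\le\ka+L\log^2\al$. On this range, Proposition~\ref{prop:local}(3) also gives $|U_*(k+1)-U_*(k)|\le(\log\al)^C/L$.

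\emph{Averaging.} Put $\ell:=\lceil L\rceil$ and $\mathcal T_i:=K+i\ell+[0,\ell)$. Let $w_k$ be one of the following weights: $\phi_ke^{U_*(k)}$ on $\mathcal I$, or $e^{U_*(k)}$ on $\mathcal T_0$, or $e^{U_*(k)}$ on $\mathcal T_1$. In each case $\log w_k$ has increments at most $(\log\al)^C/L$. Hence $\max w_k\le(\log\al)^CL^{-1}\sum w_k$, and \eqref{eq:Theta} gives
\[
\sum w_k\,|e^{2\Theta_k}-1|=o\Big(\sum w_k\Big).
\]
The same holds for $\Theta^*$. With $A:=A'/A_*$, this proves the claim on $\mathcal I$ and on $\mathcal T_0$.

\emph{The tail.} Let $s_i:=\sum_{k\in\mathcal T_i}e^{U(k)}$. This sequence is log-concave, because $U$ is concave. By the previous paragraph and Lemma~\ref{lem:bessel}(1),
\[
\frac{s_1}{s_0}\sim\frac{\delta_{K+\ell}-\delta_{K+2\ell}}{\delta_K-\delta_{K+\ell}}\longrightarrow0 .
\]
So $\sum_{i\ge1}s_i=o(s_0)$. By \eqref{eq:Rk} and \eqref{eq:Theta}, $R_k\le(1+o(1))A'e^{U(k)}$ on all of $\mathcal T$. Since also $\delta_{K+\ell}=o(\delta_K)$, the indices $k\ge K+\ell$ contribute $o(A\delta_K)$.
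\end{proof}

\subsection{Step 3 -- Concluding the proof of Theorem~\ref{thm:rows}}

\begin{proposition}\label{prop:poisson}
If $\al\delta_K=O(1)$, then $(m_k)_{k\ge K}$ is within $o(1)$ in total variation of independent Poisson variables with means $\al\gamma_k$. If $\al\delta_K\to\infty$, then $\la'_K\to\infty$ in probability.
\end{proposition}

\begin{proof}
Let $\mathbf m:=(m_k)_{k\in\mathcal T}$, and let $|\mathbf m|$ be its sum. Let $f(\mathbf m,k)$ satisfy $|f|\le1$, and put $S:=\sum_{j\in\mathcal I}\phi_jR_j$. Applying \eqref{eq:GNZ} twice, first for $k\in\mathcal T$ and then for $j\in\mathcal I$, gives
\begin{align*}
\E\sum_{k\in\mathcal T}\frac{m_k}{|\mathbf m|}f(\mathbf m-e_k,k)\,\mathbf 1_{\mathcal G}(\la\setminus k)
&=\E\Big[\mathbf 1_{\mathcal G}\sum_{k\in\mathcal T}\frac{R_kf(\mathbf m,k)}{|\mathbf m|+1}\Big]\\
&=\E\sum_{j\in\mathcal I}m_j\phi_j\sum_{k\in\mathcal T}\frac{f(\mathbf m,k)}{|\mathbf m|+1}\Big(\mathbf 1_{\mathcal G}\frac{R_k}S\Big)(\la\setminus j).
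\end{align*}
Here we used that $\mathcal I$ and $\mathcal T$ are disjoint.

On $\mathcal G$, Proposition~\ref{prop:profile} gives $\sum_{\mathcal T}|R_k/S-\gamma_k/S_*|=o(\delta_K/S_*)$; note that the unknown constant $A$ cancels. On $\mathcal E$, Lemma~\ref{lem:ref} evaluates $\sum m_j\phi_j$. Off $\mathcal E$, a nonzero term forces $\sum m_j\phi_j\le\al$, so the total contribution is $O(\al^{-4}\delta_K/S_*)$. Hence, uniformly in $f$,
\begin{equation}\label{eq:stein}
\E\sum_{k\in\mathcal T}\frac{m_k}{|\mathbf m|}f(\mathbf m-e_k,k)=\E\sum_{k\in\mathcal T}\frac{\al\gamma_kf(\mathbf m,k)}{|\mathbf m|+1}+o(\al\delta_K)+O(\al^{-5}).
\end{equation}

If $\al\delta_K\to\infty$, the choice $f=\mathbf 1_{|\mathbf m|=i}$ shows that $\M(|\mathbf m|=i)\to0$ for each $i$.

Suppose now that $\al\delta_K=O(1)$. The choice $f=\mathbf 1_{|\mathbf m|\ge i}$ shows that $|\mathbf m|$ is tight. Let $p_i$ be the law of the row lengths in $\mathcal T$, listed in random order and restricted to the event $|\mathbf m|=i$. Let $\pi=(\al\gamma_k)_{k\in\mathcal T}$. Then \eqref{eq:stein} says that
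\[
\Big\|p_{i+1}-\frac{p_i\otimes\pi}{i+1}\Big\|\to0 .
\]
By induction $\|p_i-p_0\,\pi^{\otimes i}/i!\|\to0$, and tightness forces $p_0-e^{-|\pi|}\to0$. Rows longer than $K^*$ are excluded by Lemma~\ref{lem:confine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Consider first $\M$ and any sequence of thresholds. The event $\la_i<k_i$ is the event $\la'_{k_i}<i$. Pass to a subsequence along which $\al\delta_K$ has a limit in $[0,\infty]$, where $K$ is the smallest threshold, moved if necessary into $[k(\frac12),k(\frac32)]$. If the limit is infinite, both probabilities tend to $0$. If it is finite, apply Proposition~\ref{prop:poisson} and $\delta_k\sim e^{-\Omega(k)}/2\pi$.

These events are decreasing in $\la$. So their $\PP^{(\al)}_d$-probabilities lie, up to $o(1)$, between their Poissonized probabilities with means $d\pm w\sqrt d$, for any $w\to\infty$. For $k\le k(2)$, replacing $d$ by $d\pm w\sqrt d$ changes $\Omega(k)$ by
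\[
O\Big(\frac{wk}{\sqrt d}\Big)=O\Big(\frac{w\log\al}{\sqrt\al}\Big).
\]
This is $o(1)$ if $w$ grows slowly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
We have $a_d\cosh a_d-\sinh a_d=\log(\al/2\pi)/(4\sqrt n)$. In the three cases, $a_d$ therefore tends to $0$, to $a$ and to $\infty$, respectively. Since $\Omega''\le C\Omega'^2/\Omega$, we have $\Omega(y_d+x/2a_d)=\log(\al/2\pi)+x+o(1)$ for bounded $x$. All three statements now follow from Theorem~\ref{thm:rows}.
\end{proof}

\section{Gaussian fluctuations of the longest columns}\label{sec:cols}

\subsection{Step 1 -- Recovering a single column from $G$}

Fix $j$ and work on $\mathcal E$. The point $x_j+\frac12$ is where the function $y\mapsto|\CC\cap(-\infty,y]|$ reaches $j-\frac12$. Lemma~\ref{lem:count} with small $\sigma$, together with the mass bounds, therefore gives $x_j-\xi_j=o(L)$.

To improve this, choose a fixed $m>j$ such that $\eps(\xi_m-\xi_j)^2\ge3L^2$ for all $n$. Consider test functions
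\[
\varphi(t)=p(s)\,\al^{-\eps s^2},\qquad s=(t-\xi_j)/L,
\]
where $p$ is a polynomial of bounded degree with bounded coefficients. Let $\oint$ denote $\frac1{2\pi\ii}$ times the integral over the positively oriented boundary of the strip $|\im z|\le L$. By the mass bounds, the atoms with index above $m$ contribute $O(\theta L^{-3})$. Hence
\begin{equation}\label{eq:test}
\sum_{i\le m}\big(\mu_i\varphi(x_i)-\mu^*_i\varphi(\xi_i)\big)=\oint\varphi\,(G-G_*)\,dz+O(\theta L^{-3}).
\end{equation}
By Proposition~\ref{prop:local}, the right side is $O(\theta^{1/2-C\eps}L^{-3})$.

Take $p$ such that $\varphi(\xi_j)=1$ and $\varphi$ vanishes at $x_i$ and $\xi_i$ for all $i\le m$, $i\ne j$. Apply \eqref{eq:test} to $\varphi$ and to $s\varphi$. Since $\mu_j^*\asymp L^{-3}$, we obtain, for every fixed $j$,
\begin{equation}\label{eq:rigid}
\frac{|x_j-\xi_j|}L+\Big|\frac{\mu_j}{\mu^*_j}-1\Big|\le C\theta^{1/2-C\eps}.
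\end{equation}

Finally, let $\varphi_j$ be a deterministic test function as above with $\varphi_j(\xi_j)=0$, $\varphi_j'(\xi_j)=1/L$, and double zeroes at the other points $\xi_i$, $i\le m$. Then \eqref{eq:test} and \eqref{eq:rigid} give
\begin{equation}\label{eq:linear}
\mu^*_j\,\frac{x_j-\xi_j}L=\oint\varphi_j\,(G-G_*)\,dz+O(\theta^{1-C\eps}L^{-3}).
\end{equation}

\subsection{Step 2 -- The loop equation with a characteristic function}

Fix $r$, and put
\[
X_0:=\frac{|\la|-\al n}{\sqrt{\al n}},\qquad X_j:=\frac{x_j-\xi_j}{L\sqrt\theta},\qquad
F:=\chi\,\exp\Big(\ii\sum_{j=0}^rt_jX_j\Big).
\]
The real numbers $t_j$ are bounded. The factor $\chi$ is a smooth function of $((x_j-\xi_j)/L)_{j\le r}$, supported in the unit cube and equal to $1$ near the origin.

Adding a box to column $j$ increases $X_0$ by $\sqrt{\theta/n}$ and decreases $X_j$ by $\sqrt\theta/L$. For $\eta=\pm L$ and $|z+\ka|\le3\al^{2\eps}L$, Lemma~\ref{lem:loop}, \eqref{eq:quad} and \eqref{eq:rigid} therefore give
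\begin{gather}
\E[V(z)F\,\mathbf 1_{\mathcal E}]=\ii\sqrt\theta\,v(z)\,\E F+O(\theta^{1-C\eps}L),\label{eq:EVF}\\
v(z):=t_0\sqrt n\,G_*(z-1)-\frac nL\sum_{j=1}^r\frac{t_j\mu^*_j}{z-1-\xi_j}.\notag
\end{gather}
The complement of $\mathcal E$ is negligible here, by Cauchy--Schwarz and Lemma~\ref{lem:moments}. Indeed, $n|G|\le\sqrt n+|D|$, and $n\mu_j/|z-b-x_j|\le C\al^{2\eps}I$ whenever $|x_j-\xi_j|\le2L$.

Insert \eqref{eq:EVF} into Proposition~\ref{prop:local}(2). We have $|v|\le CL$ and
\[
\sum_k|g_k(z)|^2=|\im G_*(z)|/L .
\]
The terms with $k\ge N$ form a fraction $\prod_{k<N}(1-L/\im H_*(z-k))\le e^{-c\al^\eps}$ of this sum. So for $\eta=\pm L$ and $|z+\ka|\le\al^\eps L$,
\begin{equation}\label{eq:response}
\E[(G-G_*)(z)F\,\mathbf 1_{\mathcal E}]=\ii\sqrt\theta\,W(z)\,\E F+O(\theta^{1-C\eps}L^{-4}),\qquad W(z):=\sum_{k\ge0}v(z-k)g_k(z)^2 .
\end{equation}

\subsection{Step 3 -- Solving the linearized recurrence}

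The function $W$ is the bounded solution, on these lines, of
\[
W(z)=G_*(z)^2\big(v(z)+nW(z-1)\big).
\]
The spectral theorem gives $\mu_j^*/(z-\xi_j)=\psi_j(0)\sum_k\psi_j(k)g_k(z)$. Hence
\[
v(z)=-\sum_{k\ge0}(k+1)\,c_k\,g_k(z-1),\qquad c_k:=\frac n{L(k+1)}\sum_{j=1}^rt_j\psi_j(0)\psi_j(k)-t_0\sqrt n\,\mathbf 1_{k=0}.
\]

Now perturb $q$ in the direction $-qg_k$, which is a constant multiple of $q(\,\cdot-k-1)$. By \eqref{eq:bessel}, the resulting first variation of
\[
V=\frac{q(z)+zq(z-1)+nq(z-2)}{q(z-1)}
\]
is $-(k+1)g_k(z-1)$. The first variation of $G=-q(z-1)/q(z)$ is $G_*(z)(g_k(z)-g_k(z-1))$. Therefore
\[
W(z)=G_*(z)\big(u(z)-u(z-1)\big),\qquad u:=\sum_kc_kg_k .
\]

The function $G_*$ vanishes at the poles of $u(z-1)$. So $W$ has poles only at the points $\xi_i$, of order at most two. The coefficient of $(z-\xi_i)^{-2}$ is $\mu^*_i\psi_i(0)\sum_kc_k\psi_i(k)$.

To compute $\oint\varphi_iW$, close the contour by a vertical segment midway between $\xi_m$ and $\xi_{m+1}$. On this segment $|W|\le CL^{-4}$. For bounded $n$ this holds by continuity. For large $n$ it follows from Cauchy--Schwarz, Lemma~\ref{lem:bessel}(2), and the bounds
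\[
\|g(z)\|_2\le CL^{-5/2},\qquad \|g(z)-g(z-1)\|_2\le CL^{-7/2},\qquad |G_*(z)-G_*(z-1)|\le CL^{-5}.
\]
The segment, and the parts of the lines to its right, thus contribute $O(\theta L^{-3})$. Inside the contour, only the pole at $\xi_i$ has a nonzero residue.

Combining this with \eqref{eq:linear} and \eqref{eq:response}, we obtain for $1\le i\le r$
\begin{equation}\label{eq:ode}
\E[X_iF]=\ii\Big(\sum_{j=1}^rt_jQ_{ij}+t_0Q_{i0}\Big)\E F+O(\theta^{1/2-C\eps}),
\end{equation}
where
\[
Q_{ij}:=\frac n{L^2}\,\psi_i(0)\psi_j(0)\sum_{k\ge0}\frac{\psi_i(k)\psi_j(k)}{k+1},\qquad Q_{i0}:=-\frac{\sqrt n\,\mu_i^*}L .
\]

\subsection{Step 4 -- Concluding the proof of Theorem~\ref{thm:cols}}

At $t_1=\dots=t_r=0$ we have $\E F\to e^{-t_0^2/2}$, since $|\la|$ is Poisson and $\chi=1$ on $\mathcal E$. Equation \eqref{eq:ode} is a linear differential equation for $\E F$ in $t_1,\dots,t_r$, with an error that tends to zero. Integrating it shows that $(X_0,\dots,X_r)$ converges to a centered Gaussian vector with covariance $\lim Q$, where $Q_{00}:=1$.

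The conditional covariance of this vector given $X_0$ is the limit of
\[
Q_{ij}-Q_{i0}Q_{j0}=C_0^{-2}\,\Sigma_{ij}(n).
\]

By stochastic monotonicity, $\PP^{(\al)}_d$ lies between $\M$ conditioned on $X_0\in[-\sigma,0]$ and $\M$ conditioned on $X_0\in[0,\sigma]$. Let $\al\to\infty$ and then $\sigma\to0$. This shows that under $\PP^{(\al)}_d$ the vector $(X_1,\dots,X_r)$ converges to the centered Gaussian law with covariance $C_0^{-2}\Sigma(n_\infty)$. Since
\[
\la'_j-\al(j-1-\xi_j)=-C_0\sqrt\al\,n^{1/6}X_j ,
\]
the theorem follows.\qed

\end{document}
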